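\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\im}{\mathrm{im}\,}

\title{On the Optimality of the Viterbi Algorithm\\ for Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The Viterbi algorithm decodes a convolutional code of degree~$\delta$ over~$\F_q$ with about~$q^\delta$ operations per time step.
We prove that, for every field and every rate, this exponent is optimal for almost all time-invariant codes.
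For decoders built from additions and minima the result is unconditional.
For arbitrary soft-decision decoders it holds under the Strong Exponential Time Hypothesis.
Both statements follow from a universality theorem: puncturing and shortening a typical code of degree~$\delta$ produces every linear code of
trellis complexity at most $\delta-O(1)$, with polynomial overhead in the length.
The codes in question are singled out by an efficiently checkable condition that is invariant under isometries.

\section{Introduction and Basic Notions}\label{S-Intro}

Since the work of Viterbi~\cite{Vi67}, the degree~$\delta$ of a convolutional code over~$\F_q$ has served as the measure of its decoding complexity.
Maximum-likelihood decoding on the trellis takes about~$q^\delta$ operations per time step, and for this reason codes are compared at equal degree.
It is natural to ask whether the number~$q^\delta$ belongs to the code or merely to the algorithm.

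The question is tied to the classification of convolutional codes.
Gluesing-Luerssen~\cite{GL09} proved that isometric codes differ only by permuting, rescaling and delaying coordinates, so they pose essentially the same decoding problem.
She also observed that they need not have the same degree, as $\im(1,1)$ and $\im(1,z)$ show.
Thus the degree may overstate the complexity.
There are less obvious savings as well.
Some codes have trellises that are smaller than the conventional one~\cite{ML96}, and some codes of arbitrarily large degree can be decoded in polynomial time by methods that use no trellis at all, see Example~\ref{E-easy}.

The known lower bounds concern other settings.
Decoding block codes is NP-hard~\cite{BMT78}, even with preprocessing~\cite{BN90} and even for Reed--Solomon codes~\cite{GV05}.
Stephens-Davidowitz and Vaikuntanathan~\cite{SV19} showed that exhaustive search is optimal for block codes under the Strong Exponential Time Hypothesis (SETH).
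Lokshtanov, Marx and Saurabh~\cite{LMS11} obtained such results for dynamic programming on graphs of bounded treewidth.
Backurs and Tzamos~\cite{BT17} gave conditional lower bounds for the Viterbi algorithm on dense hidden Markov models.
In all of these the code, graph or model is designed by the reduction.
A time-invariant code of fixed length is described by only $O(\delta)$ symbols, and a typical one is not designed at all.
To our knowledge no lower bound of order $q^{(1-o(1))\delta}$ was known for such codes.

In this paper we prove this bound for almost all codes.
In Section~\ref{S-Rich} we introduce $d$-rich codes by an explicit condition which is preserved by isometries, and we show that almost all codes are $d$-rich with $d=\delta-O(1)$.
In Section~\ref{S-Group} we attach to a $d$-rich code a set of at most seven linear maps on a $d$-dimensional space of states.
We prove that every element of $GL_d(\F_q)$ is a short product of these maps.
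Each of them can be carried out by prescribing a pattern of zeros in the codeword.
This leads, in Section~\ref{S-Univ}, to the universality theorem: every linear code having a trellis with at most~$q^d$ edges per symbol arises from any $d$-rich code by puncturing and shortening.
Hence, as far as these two operations can tell, typical convolutional codes are classified by their degree alone, up to an additive constant.

The lower bounds are derived in Section~\ref{S-Opt}.
Every decoder that uses only additions and minima needs $q^{\delta-O(1)}$ operations, already on frames of length polynomial in~$\delta$.
This covers all trellises, for all orderings of the symbols.
Under SETH, no algorithm whatsoever decodes even a positive proportion of the codes in time $q^{(1-\varepsilon)\delta}$ times a polynomial in the frame length.
Under the non-uniform version of SETH the same is true for each individual sequence of sufficiently rich codes, with unlimited preprocessing.
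For binary codes of rate $1/n$ all this happens on one fixed channel with five output symbols.
Section~\ref{S-Other} treats hard decisions and exceptional codes.
All bounds refer to exact decoding of worst-case received words.

Let us fix the terminology, following~\cite{GL09}.
Throughout, $\F=\F_q$ and $1\le k<n$ are fixed, and implied constants depend only on $q,n,k$ unless the context involves further fixed parameters.
A {\sl convolutional code\/} is a module $\cC=\im G=\{uG\mid u\in\F[z]^k\}$, where the encoder $G\in\F[z]^{k\times n}$ is {\sl basic}, that is, its $k$-minors are coprime.
The {\sl degree\/}~$\delta$ is the largest degree of a $k$-minor.
An encoder is {\sl reduced\/} if its row degrees $\nu_1,\ldots,\nu_k$ add up to~$\delta$; these are then the {\sl Forney indices\/} of~$\cC$, see~\cite{Fo75}.
They are called {\sl generic\/} if they differ by at most one.
An {\sl isometry\/} is a weight-preserving $\F[z]$-isomorphism of codes.
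We write $v=(v^{(1)},\ldots,v^{(n)})$ for the coordinates of a codeword.
The {\sl terminated code}
\[
  \cC_N=\{v\in\cC\mid \deg v<N\}
\]
is regarded as a block code with $nN$ {\sl positions}, ordered by time.
A {\sl minor\/} of a block code is obtained by keeping the words that vanish on a set~$Z$ of positions and restricting them to a set~$R$ disjoint from~$Z$, in other words by shortening and puncturing.

An instance of the {\sl decoding problem\/} for~$\cC_N$ consists of a received word $\hat v\in\F^{nN}$ and a non-negative integer {\sl reliability\/}~$r_j$ for each position~$j$.
One has to find $v\in\cC_N$ of minimal {\sl cost}
\[
   \sum_{j:\;v_j\ne\hat v_j} r_j .
\]
This is maximum-likelihood decoding for a symmetric memoryless channel that reports, along with each symbol, a number proportional to its log-likelihood ratio.
Reliability~$0$ is an erasure.
The Viterbi algorithm solves the problem with $O(Nq^\delta)$ additions and comparisons.

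Finally, {\sl SETH\/}~\cite{IP01} asserts that for every $\varepsilon>0$ there is a~$\kappa$ such that no bounded-error randomized algorithm decides satisfiability of $\kappa$-CNF formulas with~$p$ variables in time $O(2^{(1-\varepsilon)p})$.
{\sl Non-uniform SETH\/} asserts the same for the size of Boolean circuits.

\section{Rich Codes and Isometries}\label{S-Rich}

Put $\theta=0$ if $q=2$, and let~$\theta$ be a fixed generator of~$\F^*$ otherwise.
In both cases $\theta\ne1$.

\begin{defi}\label{D-rich}
Let $d\ge3$.
\begin{itemize}
\item[(a)] Let $f,g\in\F[z]$ be coprime with $f(0)g(0)\ne0$ and $\deg g\le\deg f=d+1$.
For $\tau\ge1$ let~$m_\tau$ be the coefficient of~$z^\tau$ in the power series $g/f$.
The pair $(f,g)$ is {\sl $d$-rich\/} if the sequence $m_1,\ldots,m_{(d+1)^2}$ contains the seven consecutive terms
\begin{equation}\label{e-block}
   1,\ 1,\ 1,\ 1,\ \theta,\ 1,\ 1 .
\end{equation}
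\item[(b)] A code~$\cC$ is {\sl $d$-rich\/} if, after a permutation of the coordinates, the submodule $\{v\in\cC\mid v^{(3)}=\dots=v^{(k+1)}=0\}$ is generated by a single vector~$w$ with
\begin{equation}\label{e-w}
   w^{(1)}=z^\alpha hf,\qquad w^{(2)}=\omega z^\beta hg ,
\end{equation}
where $(f,g)$ is a $d$-rich pair, $h\in\F[z]$, $h(0)\ne0$, $\omega\in\F^*$ and $\alpha,\beta\ge0$.
\end{itemize}
\end{defi}

For $k=1$ the submodule in~(b) is all of~$\cC$, and the condition concerns two entries of the encoder.
In general, Cramer's rule provides a nonzero element of the submodule whose entries are $k$-minors of~$G$, up to sign, or zero.
Hence $\deg w\le\delta$, and in particular $d<\delta$.
Richness can obviously be tested in polynomial time.

\begin{exa}
Let $q=2$ and let $\delta\ge8$ be a power of~$2$.
The code generated by $(1+z^\delta,\ 1+z+z^2+z^3+z^4+z^6+z^7)$ is $(\delta-1)$-rich, the block~\eqref{e-block} being $m_1,\ldots,m_7$.
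\end{exa}

\begin{prop}
A code that is isometric to a $d$-rich code is $d$-rich.
\end{prop}
\begin{proof}
By \cite[Thm.~4.1]{GL09}, one of two isometric codes is obtained from the other by permuting the coordinates and multiplying each of them by a nonzero constant and an integer power of~$z$.
This carries~$w$ to a generator of the corresponding submodule and preserves the form~\eqref{e-w}.
\end{proof}

We show next that richness, with~$d$ close to~$\delta$, is the rule.

\begin{theo}\label{T-typical}
There is a constant $c>0$ with the following property.
Let $\nu_1,\ldots,\nu_k\ge\nu$, let $\delta=\sum\nu_i$, and let~$t$ be an integer with $1\le t\le\nu/6$.
Among the codes in $\F[z]^n$ with Forney indices $\nu_1,\ldots,\nu_k$, all but a proportion $c\exp(-t/c)$ are $d$-rich for some $d\ge\delta-(k+2)t$.
\end{theo}
\begin{proof}
Choose~$G$ uniformly among the $k\times n$ matrices whose $i$th row has degree at most~$\nu_i$.
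Call~$G$ admissible if it is basic and reduced with row degrees $\nu_1,\ldots,\nu_k$.
The admissible encoders of a given code form an orbit under the unimodular matrices~$U$ with $\deg U_{ij}\le\nu_i-\nu_j$, so all codes have equally many.
It thus suffices to show that~$G$ is admissible with probability bounded away from zero, and that~$\im G$ satisfies the condition in Definition~\ref{D-rich}(b), with~$d$ as stated, outside an event of exponentially small probability in~$t$.

We use two facts about a pair of independent uniform binary forms of degrees at least~$\nu$.
First, with probability $1-O(q^{-t})$ both are nonzero and their gcd has degree less than~$t$.
Indeed, up to scalars there are at most $2q^j$ forms of degree~$j$, and each is a common factor of two nonzero forms with probability at most $q^{-2j}$.
Secondly, they are coprime with probability at least $(1-1/q)^3$, because two random monic polynomials of given positive degrees are coprime with probability $1-1/q$, see~\cite{BB07}.

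The columns $x_1,\ldots,x_n$ of~$G$ are independent uniform global sections of the bundle $E_0=\bigoplus_i\cO(\nu_i)$ on the projective line over~$\F$.
The matrix is admissible if and only if they generate every fibre.
We construct quotients~$E_j$ of~$E_0$ of rank $k-j$ such that $H^0(E_0)\to H^0(E_j)$ is onto.
Like every bundle on the projective line,~$E_j$ is a sum of line bundles.
Their degrees are at least~$\nu$, since~$E_0$ has no nonzero map to a line bundle of smaller degree.
If $j\le k-2$, the image of $x_{j+3}$ in~$E_j$ is therefore a tuple of at least two independent uniform forms of degrees at least~$\nu$.
With probability $1-O(q^{-t})$ it is nonzero and its zero divisor has degree $e_j<t$.
It then spans a subbundle $\cO(e_j)$, and we let $E_{j+1}$ be the quotient.
Sections lift because $H^1(\cO(e_j))=0$.

We end with $E_{k-1}=\cO(\delta')$, where $\delta'\ge\nu$ and $\delta'\ge\delta-(k-1)t$.
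The surjection $E_0\to E_{k-1}$ is given by a row vector~$u$ of coprime polynomials, and~$u$ generates the left kernel of $(x_3,\ldots,x_{k+1})$.
So we may take $w=uG$.
Given $x_3,\ldots,x_{k+1}$, the entries $w^{(1)},w^{(2)}$ are independent uniform polynomials of degree at most~$\delta'$.
If all~$e_j$ vanish and these two entries are coprime as forms of degree~$\delta'$, then~$G$ is admissible.
This has probability at least $(1-1/q)^{3k}$.

With probability $1-O(q^{-t})$ the polynomials $w^{(1)},w^{(2)}$ have degrees greater than $\delta'-t$, orders $\alpha,\beta<t$ at $z=0$, and a gcd of degree less than~$t$.
Write them as in~\eqref{e-w} with $\omega=1$, with $f,g$ coprime and $f(0)g(0)h(0)\ne0$.
Then $d:=\max\{\deg f,\deg g\}-1\ge\delta'-3t+2$.
Thus $d\ge\delta-(k+2)t$, $d\geq3$ and $(d+1)^2\ge\delta'$.
Now condition on~$w^{(1)}$, on $\beta<t$ and on the lowest coefficient of~$w^{(2)}$.
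The next $\delta'-t$ coefficients of~$w^{(2)}$ are independent and uniform, and hence so are $m_1,\ldots,m_{\delta'-t}$.
They avoid~\eqref{e-block} with probability at most $(1-q^{-7})^{\lfloor(\delta'-t)/7\rfloor}$.
The same applies to $f/g$.
If both series contain the block, then one of $(f,g)$ and $(g,f)$ is $d$-rich.
\end{proof}

\section{A Group Acting on the States}\label{S-Group}

In this section $(f,g)$ is a $d$-rich pair, and linear maps act from the left.
Write $f=\sum f_iz^i$.
Since $\deg g\le d+1$, the sequence $(m_\tau)_{\tau\ge1}$ satisfies $\sum_if_im_{\tau-i}=0$ for $\tau\geq d+2$.
As $f_0f_{d+1}\ne0$, it extends uniquely to a solution $(m_\tau)_{\tau\in\Z}$ of this recurrence.
We use the state space
\[
   V=\F[z]/(f),
\]
in which~$z$ is a unit and any $d+1$ consecutive powers of~$z$ form a basis.
By the recurrence there are linear forms~$c_s$ on~$V$, $s\in\Z$, with
\[
   c_s(z^t)=m_{s-t}\quad\text{for all }t\in\Z,\qquad\text{so that}\qquad c_s(z^{-1}x)=c_{s+1}(x).
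\]
The forms $c_0,\ldots,c_d$ are a basis of~$V^*$.
For if they vanish on a polynomial~$x$ of degree at most~$d$, then all~$c_s$ do.
For $s>d$ the value $c_s(x)$ is the coefficient of~$z^s$ in $xg/f$.
So $xg/f$ is a polynomial, and $x=0$ by coprimeness.

Put $W=\ker c_0$, a space of dimension~$d$.
If $m_j\ne0$, then $z^{-j}\notin W$, and therefore
\[
   \psi_j:\ W\longrightarrow V/(\F\cdot1),\quad x\longmapsto z^jx+\F\cdot1
\]
is an isomorphism.
No $d+1$ consecutive terms~$m_\tau$ vanish, so we may fix~$\sigma$ with $2\le\sigma\le d+2$ and $m_{-\sigma}\ne0$.
Let $m_{\rho-4},\ldots,m_{\rho+2}$ be the block~\eqref{e-block}, where $5\le\rho\le(d+1)^2-2$.
Let~$J$ be the set of $\tau\in\{\rho-4,\ldots,\rho+2\}$ with $m_\tau\ne0$, and define
\[
   \gamma_\tau=\psi_\tau^{-1}\psi_{-\sigma}\in GL(W)\qquad(\tau\in J).
\]
Explicitly,
\begin{equation}\label{e-gamma}
   \gamma_\tau x\ \text{ is the unique element of }\ W\cap z^{-\sigma-\tau}(x+\F z^\sigma).
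\end{equation}

\begin{theo}\label{T-group}
Every element of $GL(W)$ is a product of $O(d^5)$ factors $\gamma_\tau^{\pm1}$, $\tau\in J$.
Such a product can be found in polynomial time.
\end{theo}

The idea of studying two polynomials through maps that differ in rank one is borrowed from hypergeometric groups~\cite{BH89}.
The use of commutators and of a graph of transvections follows work on Babai's conjecture by Halasi~\cite{Ha21} and Eberhard~\cite{Eb23}.
The block~\eqref{e-block} permits a short direct argument.

\begin{proof}
By the length of an element we mean the number of factors we use for it.
For $\varphi\in W^*$ and $y\in W$ with $\varphi(y)=0$ let $T(\varphi,y)$ be the transvection $x\mapsto x+\varphi(x)y$.
We have $ST(\varphi,y)S^{-1}=T(\varphi S^{-1},Sy)$, and~$T$ is additive in either argument.
Consequently, if $\chi(y)=\varphi(y)=\varphi(u)=0$, then
\begin{equation}\label{e-comm}
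   T(\chi,y)\,T(\varphi,u)\,T(\chi,y)^{-1}\,T(\varphi,u)^{-1}=T\big(\varphi,\chi(u)y\big).
\end{equation}

{\sl Step 1: a copy of $GL_3(\F)$.}
Put $e_i=z^{i-\rho}$, so that $c_s(e_i)=m_{\rho+s-i}$.
For $0\le s\le3$ and $1\le i\le4$ this value is~$\theta$ if $s=i$ and~$1$ otherwise.
Hence the vectors $y_i=e_4-e_i$, $i=1,2,3$, lie in~$W$, and for $s=1,2,3$ the value $c_s(y_i)$ is $1-\theta$ if $s=i$ and~$0$ otherwise.
It follows that $W=U\oplus W'$, where
\[
   U=\langle y_1,y_2,y_3\rangle,\qquad W'=W\cap\ker c_1\cap\ker c_2\cap\ker c_3 .
\]
Let $1\le s\le3$ and $1\le i\le4$ with $c_s(e_i)\ne0$.
The map $P_{s,i}=\gamma_{\rho-i+s}\gamma_{\rho-i}^{-1}=\psi_{\rho-i+s}^{-1}\psi_{\rho-i}$ is the projection along~$e_i$ onto $\ker c_s$, followed by multiplication with~$z^{-s}$:
\[
   P_{s,i}\,x=z^{-s}\Big(x-\frac{c_s(x)}{c_s(e_i)}\,e_i\Big).
\]
For $i\le3$ we obtain
\[
   P_{s,4}^{-1}P_{s,i}\,x=x+\frac{c_s(x)}{c_s(e_i)}\,y_i ,
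\]
since the right hand side lies in~$W$ and is congruent to $z^sP_{s,i}x$ modulo~$e_4$.
For $s\ne i$ this map is $T(c_s,y_i)$.
For $s=i$, which occurs only if $q>2$, it multiplies~$y_i$ by~$\theta^{-1}$ and fixes $W\cap\ker c_i$.
These maps generate $\Gamma_0=GL(U)\times\{\mathrm{id}_{W'}\}$.
As~$\Gamma_0$ has bounded order, its elements have length $O(1)$.

{\sl Step 2: two bases.}
Let $M=P_{1,4}$, thus $Mx=z^{-1}x-c_1(x)e_3$.
On~$W$ we have $c_sM=c_{s+1}-c_s(e_3)c_1$.
By induction,
\[
   c_1M^r\in c_{r+1}+\langle c_1,\ldots,c_r\rangle,\qquad M^ry_3\in-e_{3-r}+\langle e_{4-r},\ldots,e_4\rangle .
\]
Therefore the vectors $M^ry_3$, $0\le r<d$, are a basis of~$W$, and the forms $c_1M^r$, $0\le r<d$, are a basis of~$W^*$.
Since~$M$ is invertible, the forms $\varphi_r=c_1M^{-r}$, $0\le r<d$, are a basis as well.

{\sl Step 3: transvections that interact with~$U$.}
For $0\le r<d$ put $u_r=M^ry_2$ and $T_r=T(\varphi_r,u_r)=M^rT(c_1,y_2)M^{-r}$.
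These have length $O(d)$.
Draw an edge $r\to r'$ whenever $\varphi_{r'}(u_r)\ne0$.
All edges $r\to r-1$ are present, because $\varphi_{r-1}(u_r)=c_1(My_2)=c_2(y_2)\ne0$.
Moreover $u_0\notin W'$.
So every~$r$ has a finite distance $D(r)<d$ to the set $\{r'\mid u_{r'}\notin W'\}$.

Let $r=r_0\to r_1\to\dots\to r_L$ be a shortest path to this set, and put $S_r=T_{r_L}\cdots T_{r_1}$.
There is no edge $r_i\to r_j$ with $j\ge i+2$.
Applying the factors one by one, we find $S_ru_r=\sum_{i=0}^L\mu_iu_{r_i}$ with all $\mu_i\ne0$.
Since $u_{r_i}\in W'$ precisely for $i<L$, the vector $u_r'=S_ru_r$ is not in~$W'$.
Furthermore,
\[
   \varphi_r':=\varphi_rS_r^{-1}\in\varphi_r+\langle\varphi_{r'}\mid D(r')<D(r)\rangle ,
\]
so the~$\varphi_r'$ are a basis of~$W^*$.
Each $T(\varphi_r',u_r')=S_rT_rS_r^{-1}$ has length $O(d^2)$.

{\sl Step 4: elementary matrices.}
Fix~$r$.
Choose $\chi\in\langle c_1,c_2,c_3\rangle$ with $\chi(u_r')=1$.
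As $\dim U=3$, there is a nonzero $y\in U$ with $\chi(y)=\varphi_r'(y)=0$.
Then $T(\chi,y)\in\Gamma_0$, and by~\eqref{e-comm} the transvection $T(\varphi_r',y)$ has length $O(d^2)$.
Write $\varphi_r'=\chi_r+\eta_r$, where $\chi_r\in\langle c_1,c_2,c_3\rangle$ and $\eta_r$ vanishes on~$U$.
Since $T(\chi_r,y)\in\Gamma_0$, also $T(\eta_r,y)$ has length $O(d^2)$.
The group~$\Gamma_0$ fixes~$\eta_r$ and is transitive on $U\setminus\{0\}$.
So the same bound holds for $T(\mu\eta_r,y_3)$, $\mu\in\F$.

The~$\eta_r$ span the annihilator of~$U$.
Using~$\Gamma_0$ once more, we see that every $T(\varphi,y_3)$ has length $O(d^3)$.
By conjugation, so has every $T(\varphi,M^ry_3)$ with $0\le r<d$.
These include all elementary matrices with respect to the basis $(M^ry_3)$.
Each element of $SL(W)$ is a product of $O(d^2)$ of them, and~$\Gamma_0$ contains elements of every determinant.
All steps consist of linear algebra and shortest path computations.
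\end{proof}

Time runs in one direction only, so we shall have to do without the inverses.
Let us call a product of factors~$\gamma_\tau$ a {\sl positive word}.
Part~(a) below is an instance of a principle of Babai~\cite{Ba06}, and we derive it from the usual spectral estimate~\cite{DS93}.

\begin{prop}\label{P-positive}
\begin{itemize}
\item[(a)] Every element of $GL(W)$ is a positive word of length $d^{O(1)}$.
\item[(b)] A randomized algorithm finds, with high probability and in time $2^{o(d)}$, positive words of length $2^{o(d)}$ for all~$\gamma_\tau^{-1}$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $\Gamma=GL(W)$ act on real functions on~$\Gamma$ by left translation, and let $\Delta=O(d^5)$ be the bound of Theorem~\ref{T-group}.
If~$\xi$ has mean zero, the average of $\|\xi-S\xi\|_2^2$ over $S\in\Gamma$ is $2\|\xi\|_2^2$.
By the triangle inequality, some $\tau\in J$ satisfies $\|\xi-\gamma_\tau\xi\|_2^2\ge2\|\xi\|_2^2/\Delta^2$.
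Let~$Q$ be the average of the operators $(1+\gamma_\tau)/2$.
Convexity, the parallelogram law and $|J|\le7$ give
\[
   \|Q\xi\|_2^2\le\Big(1-\frac1{14\Delta^2}\Big)\|\xi\|_2^2 .
\]
Hence, after $O(\Delta^2\log|\Gamma|)=d^{O(1)}$ steps, the random walk defined by~$Q$ is at any given element with probability at least $1/(2|\Gamma|)$.

(b) Let~$d$ be large, $a=\lceil d^{1/3}\rceil$ and $d=ab+b'$ with $0\le b'<a$.
Consider block diagonal matrices consisting of the companion matrices of~$b$ distinct irreducible polynomials of degree~$a$ and an identity block of size~$b'$.
They satisfy $S^{q^a-1}=1$, and their centralizers have order at most $q^{ab+a^2}$.
There are at least $q^a/(2a)$ monic irreducible polynomials of degree~$a$, so we get at least $(q^a/(2ab))^b$ conjugacy classes.
Thus a proportion of at least $(2ab)^{-b}q^{-a^2}=2^{-o(d)}$ of~$\Gamma$ satisfies $S^{q^a-1}=1$.
Sample positive words~$S$ with the walk from~(a) until $(S\gamma_\tau)^{q^a-1}=1$.
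Then $\gamma_\tau^{-1}=(S\gamma_\tau)^{q^a-2}S$.
\end{proof}

\section{A Universality Theorem for Puncturing and Shortening}\label{S-Univ}

It is convenient to describe block codes by programs.
A {\sl program on~$d$ cells\/} works on a register $x\in\F^d$ whose initial content is arbitrary.
It is a finite sequence of instructions of two kinds.
To {\sl read\/} a nonzero linear form~$\varphi$ means to output $\varphi(x)$.
To {\sl refresh\/} the $i$th cell means to replace~$x_i$ by an arbitrary element of~$\F$.
The output sequences of all runs form a linear code.

\begin{prop}\label{P-sim}
Let~$\cC$ be $d$-rich of degree~$\delta$, and let~$\Pi$ be a program on~$d$ cells with $\ell\geq1$ instructions.
There is an $N_0\le\ell\,\delta^{O(1)}$ such that, for each $N\ge N_0$, the code~$\cC_N$ has disjoint sets of positions~$Z$ and~$R$ with the following properties.
\begin{itemize}
\item[(a)] The elements of~$R$ correspond, in order, to the read instructions.
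The restrictions to~$R$ of the codewords vanishing on~$Z$ are exactly the outputs of~$\Pi$.
\item[(b)] If $k=1$, then~$Z$ is a disjoint union of sets~$Z_i$, one for each instruction, such that the following holds for every interval~$I$ of instructions.
If $v\in\cC_N$ vanishes on $\bigcup_{i\in I}Z_i$, then its entries at the positions in~$R$ belonging to~$I$ form an output of the subprogram~$I$.
\end{itemize}
If we allow $N\le\ell\,2^{o(\delta)}$, then such $N,Z,R$ can be computed from~$\Pi$ and an encoder of~$\cC$, with high probability, in time $\ell^{O(1)}2^{o(\delta)}$.
\end{prop}
\begin{proof}
We use the notation of Definition~\ref{D-rich} and Section~\ref{S-Group}, and identify~$\F^d$ with~$W$.
Put all positions of the coordinates $3,\ldots,k+1$ into~$Z$.
The codewords vanishing there are the multiples $v=uw$ of degree less than~$N$.
Let~$L$ be the number of time steps occupied by the construction below, and put $N_0=L+\delta$.
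For $0\le s<L$ call the coefficient~$a_s$ of $z^{s+\alpha}$ in~$v^{(1)}$ the {\sl input\/} at time~$s$.
Write the coefficient of $z^{s+\beta}$ in~$v^{(2)}$ as $\omega b_s$, and call~$b_s$ the {\sl output\/} at time~$s$.
Modulo~$z^L$ we have
\[
   \sum a_sz^s\equiv uhf,\qquad \sum b_sz^s\equiv\frac gf\sum a_sz^s .
\]
All~$u$ of degree less than~$L$ are available and $hf$ is a unit modulo~$z^L$, so the inputs are arbitrary.
Define the state $x_s=z^{-s}\sum_{t<s}a_tz^t\in V$.
Then $x_{s+1}=z^{-1}(x_s+a_s)$, and
\begin{equation}\label{e-out}
   b_s=\sum_{t<s}a_tm_{s-t}=c_0(x_s)\qquad\text{whenever }a_s=0 .
\end{equation}
We impose nothing during the first $d+1$ time steps, so that $x_{d+1}$ is an arbitrary element of~$V$.
The remaining time is filled with consecutive moves.

A {\sl move\/} of type $\tau\in J$ starting at time~$s$ occupies the times $s,\ldots,s+\sigma+\tau-1$.
It puts into~$Z$ the position of~$b_s$ and the positions of all its inputs except $a_{s+\sigma}$.
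If these entries vanish, then $x_s\in W$ by~\eqref{e-out}, and
\[
   x_{s+\sigma+\tau}=z^{-\sigma-\tau}(x_s+a_{s+\sigma}z^\sigma).
\]
The next move requires this state to lie in~$W$.
By~\eqref{e-gamma} exactly one value of $a_{s+\sigma}$ achieves this, and the new state is $\gamma_\tau x_s$.
Since $\sigma\ge2$, we also have $a_{s+1}=0$ and thus $b_{s+1}=c_1(x_s)$.

A {\sl loose move\/} is the same, except that $a_{s+\sigma-1}$ is left free as well.
The new state then ranges over $\gamma_\tau x_s+\F y^*$.
Here~$y^*$ is the unique element of $W\cap z^{-\sigma-\tau}(z^{\sigma-1}+\F z^\sigma)$, which is nonzero.

By Proposition~\ref{P-positive}(a) we can apply any element of $GL(W)$ to the state by means of $d^{O(1)}$ moves.
Fix $\tau\in J$.
To read~$\varphi$, apply some~$S$ with $\omega c_1S=\varphi$, make one move of type~$\tau$ and put the position of its output $b_{s+1}$ into~$R$, and then apply $(\gamma_\tau S)^{-1}$.
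This displays $\varphi(x)$ and restores~$x$.
To refresh the $i$th cell, apply some~$S$ such that $\gamma_\tau S$ maps the $i$th unit vector to~$y^*$, make one loose move of type~$\tau$, and apply $(\gamma_\tau S)^{-1}$.

The codewords vanishing on~$Z$ now give precisely the runs of~$\Pi$.
(The state after the very last move is not constrained, but it has no influence on~$R$.)
Each move takes $O(d^2)$ time steps, so $L\le\ell\,\delta^{O(1)}$.
This proves~(a).

If $k=1$, every codeword is a multiple of~$w$, and the state equations hold without any assumption on~$v$.
Let~$Z_i$ consist of the positions contributed by the moves of the $i$th instruction.
The first move of~$I$ by itself forces the state into~$W$.
So the argument above applies from that time on, whatever happened before, and~(b) follows.
For the last statement use Theorem~\ref{T-group} and Proposition~\ref{P-positive}(b) in place of Proposition~\ref{P-positive}(a).
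\end{proof}

The {\sl span\/} of a nonzero vector is the interval from its first to its last nonzero position.
The {\sl width\/} of a block code~$\cB$ is the least~$d$ such that~$\cB$ has a generator matrix in which every position lies in the spans of at most~$d$ rows.
The largest section of the minimal trellis of~$\cB$ then has~$q^d$ edges~\cite{McE96}.

\begin{theo}[Universality Theorem]\label{T-univ}
Let~$\cC$ be a $d$-rich code of degree~$\delta$.
Let~$\cB$ be any linear block code of length~$\ell$ and width at most~$d$ in which no position is identically zero.
Then~$\cB$ is a minor of~$\cC_N$ for all $N\ge N_0$, where $N_0\le\ell\,\delta^{O(1)}$.
\end{theo}
\begin{proof}
Take a generator matrix as in the definition of the width, and pass through the positions $j=1,\ldots,\ell$.
To each row whose span begins at~$j$ assign a cell not held by any other row whose span contains~$j$, and refresh that cell.
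Then read the linear combination of cells prescribed by the $j$th column.
This program has at most~$2\ell$ instructions and its outputs form~$\cB$.
Now apply Proposition~\ref{P-sim}(a).
\end{proof}

\begin{rem}
The theorem applies to all block codes of dimension at most~$d$.
It also applies to all terminated convolutional codes of any length whose degree and dimension satisfy $\delta'+k'\le d$, once zero positions are removed.
Indeed, the shifted rows of a reduced encoder show that their width is at most $\delta'+k'$.

The result is sharp up to an additive constant.
By~\cite{McE96} the width of~$\cB$ is $\max_j(\mathrm{rk}_{\le j}+\mathrm{rk}_{\ge j}-\dim\cB)$, where the ranks are those of the indicated columns of a generator matrix.
By submodularity of the rank this number cannot increase in a minor; see~\cite{Ka08} for this point of view.
Thus the minors of the codes~$\cC_N$ all have width at most $\delta+k$, while for typical~$\cC$ all codes of width $\delta-O(1)$ without zero positions occur.
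\end{rem}

\section{Optimality of the Viterbi Algorithm}\label{S-Opt}

We begin with the unconditional result.
A {\sl $(\min,+)$-circuit\/} has gates $\min$ and~$+$ with two arguments each.
Its inputs are non-negative constants and variables $\lambda_{j,a}$, the metric of the symbol $a\in\F$ at position~$j$.
It {\sl decodes\/} a block code~$\cB$ if for all non-negative real values of the variables it returns
\[
   \min_{v\in\cB}\Lambda_v,\qquad\text{where }\Lambda_v=\sum_j\lambda_{j,v_j}.
\]
This is the standard model of pure dynamic programming~\cite{JS82,Ju16}.
It includes the Viterbi algorithm on any trellis, for any ordering of the positions, and min-sum decoding on any tree.

\begin{theo}\label{T-trop}
Let~$\cC$ be $d$-rich of degree~$\delta$.
There is an $N_0\le\delta^{O(1)}$ such that for $N\ge N_0$ every $(\min,+)$-circuit decoding~$\cC_N$ has at least $q^d/2$ gates of type $\min$.
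\end{theo}

By Theorem~\ref{T-typical} the bound is $q^{\delta-O(1)}$ for typical codes, whereas the Viterbi algorithm uses $q^\delta\delta^{O(1)}$ gates for $N=N_0$.
The counting argument in the proof is the classical one for Sidon sets, see~\cite{Sch76,JS82,Ju16}.

\begin{proof}
Let~$\cB$ be the code whose positions are the linear forms~$x_i$ and $x_i+x_j$, $i<j$, on~$\F^d$.
No two of its nonzero words have disjoint supports.
For if $x,x'\in\F^d$ have disjoint supports and $x_i\ne0\ne x_j'$, then both words are nonzero at the position $x_i+x_j$.
By Theorem~\ref{T-univ},~$\cB$ is a minor of~$\cC_N$.
In a circuit decoding~$\cC_N$, let $\lambda_{j,a}\to\infty$ for $j\in Z$, $a\ne0$, and set all other variables outside~$R$ to zero.
After removing the gates with infinite value we have a circuit decoding~$\cB$, with no additional gates.

Unfold this circuit into a tree.
A {\sl parse tree\/} is obtained by keeping, from the root downwards, one child of each $\min$-gate and both children of each $+$-gate.
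Its {\sl form\/} is the sum of its leaves, and the circuit returns the minimum of all forms.
Every form dominates some~$\Lambda_v$ coefficientwise, as one sees by setting its variables to zero and making all others large.
Conversely, each~$\Lambda_v$ is the form of some parse tree, because it equals the minimum on a nonempty open set.
Fix one such tree for each $v\in\cB$.

An occurrence of a gate in one of these trees splits the form as $A+B$, where~$A$ comes from the subtree below the gate.
Let $\Lambda_v=A+B$ and $\Lambda_{v'}=A'+B'$ be two occurrences of the same gate.
Exchanging the subtrees shows that $A'+B$ and $A+B'$ are forms, so they dominate some $\Lambda_u$ and $\Lambda_{u'}$.
Their sum is $\Lambda_v+\Lambda_{v'}$, and by counting coefficients they equal $\Lambda_u$ and $\Lambda_{u'}$.
Hence $u_j\in\{v_j,v_j'\}$ for all~$j$, which means that $u-v$ and $u-v'$ have disjoint supports.
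Thus $u=v$ or $u=v'$, that is, $A=A'$ or $B=B'$.

Call a gate or input {\sl thin\/} if all its occurrences have the same~$A$.
By the above, all occurrences of a gate that is not thin have the same~$B$.
The inputs are thin and the output gate is not.
So the tree of~$v$ contains a gate that is not thin, but whose children in this tree are.
It cannot be a $+$-gate, since a sum of two thin gates is thin.
Therefore it is a $\min$-gate, and~$\Lambda_v$ is determined by this gate and the choice of one of its two children.
As $|\cB|=q^d$, the claim follows.
\end{proof}

We now turn to arbitrary algorithms.
Three values of the reliability will be enough, namely $0$, $1$ and
\[
   K=q^2-q\quad\text{if }k=1,\qquad\qquad K=N\quad\text{if }k\ge2 .
\]

\begin{theo}\label{T-SETH}
Let $0<\varepsilon<1$ and $c>0$, and consider the decoding problem with reliabilities in $\{0,1,K\}$.
\begin{itemize}
\item[(a)] For each sufficiently large~$\delta$ let $\cC^{(\delta)}$ be a $d_\delta$-rich code of degree~$\delta$, where $d_\delta/\delta\to1$.
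If all $\cC^{(\delta)}_N$ can be decoded by Boolean circuits of size $O(q^{(1-\varepsilon)\delta}N^c)$, then non-uniform SETH is false.
\item[(b)] Let $\eta>0$.
Suppose that a randomized algorithm, given a reduced encoder and an instance, runs in time $O(q^{(1-\varepsilon)\delta}N^c)$.
Suppose that for each large~$\delta$, and for at least a proportion~$\eta$ of the codes of degree~$\delta$ with generic Forney indices, it solves every instance with probability at least~$2/3$.
Then SETH is false.
\end{itemize}
\end{theo}

In~(a) the circuit may depend on the code in any way, so preprocessing is free.
By Theorem~\ref{T-typical} with $t=\lfloor\sqrt\delta\rfloor$, almost all codes with generic Forney indices qualify.
For $q=2$ and $k=1$ the reliabilities are $0,1,2$.
The channel outputs are then an erasure and a weak and a strong version of each bit.
Packing Boolean variables into groups of field elements, as we do below, is a standard device, compare~\cite{LMS11,SV19}.

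\begin{proof}
Choose an integer~$r$ so large that $b=\lfloor r\log_2q\rfloor$ satisfies
\begin{equation}\label{e-r}
   (1-\varepsilon)\,r\log_2q\le(1-\varepsilon/2)\,b .
\end{equation}
Fix $\kappa\ge2$, put $H=\kappa r$, and let~$\Phi$ be a $\kappa$-CNF formula with~$p$ variables,~$p$ large.
Divide the variables into groups of size at most~$b$.
Represent each group by~$r$ {\sl data cells\/} through a fixed surjection $\F^r\to\{0,1\}^b$.
A clause depends on at most~$H$ cells.
It is therefore a conjunction of at most~$q^H$ conditions of the form
\begin{equation}\label{e-cond}
   (\xi_1,\ldots,\xi_H)\ne0 ,
\end{equation}
where each~$\xi_j$ is a data cell minus a constant.
Add {\sl work cells\/} $t_1,\ldots,t_{H-1}$, and put $t_0=0$, $t_H=1$.
Then~\eqref{e-cond} holds if and only if the work cells can be filled so that
\begin{equation}\label{e-test}
   (\xi_j,\ t_j-t_{j-1}-a)\ne(0,0)\qquad\text{for all }1\le j\le H,\ a\in\F^* .
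\end{equation}
Indeed,~\eqref{e-test} says that $\xi_j=0$ implies $t_j=t_{j-1}$.
Altogether we need $D=r\lceil p/b\rceil+H-1$ cells.

Each requirement in~\eqref{e-test} has the form $(\xi,\xi')\ne(0,0)$ with affine forms whose linear parts are independent.
We {\sl test\/} it as follows.
For each of the $q^2-1$ nonzero pairs $(\mu,\mu')\in\F^2$, read the linear part of $\mu\xi+\mu'\xi'$.
Choose the received symbol so that it agrees with the value read precisely if $\mu\xi+\mu'\xi'=1$.
If the requirement holds, there are exactly~$q$ agreements, and otherwise there are none.
With reliabilities~$1$, the test thus costs $q^2-q-1$ if it is passed and $q^2-1$ if it is failed.

Let~$\Pi$ be the following program.
For every possible clause with at most~$\kappa$ literals and for each of its conditions~\eqref{e-cond}, refresh the work cells and perform all tests~\eqref{e-test}.
This program has polynomially many instructions and does not depend on~$\Phi$.
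Call a test {\sl active\/} if its clause occurs in~$\Phi$, and let~$A$ be the number of active tests.
Given a $d$-rich code with $d\ge D$, take $N,Z,R$ from Proposition~\ref{P-sim}.
The positions in~$Z$ get the received symbol~$0$ and reliability~$K$.
The positions in~$R$ that belong to active tests get reliability~$1$.
All other positions are erased.

We claim that some codeword has cost at most $A(q^2-q-1)$ if and only if~$\Phi$ is satisfiable.
A satisfying assignment gives a run passing all active tests, and hence such a codeword.
Conversely, let~$v$ have cost at most $A(q^2-q-1)$.
We first show that~$v$ vanishes on~$Z$.
For $k\ge2$ this is clear, since $K=N\ge|R|\geq A(q^2-1)$.
For $k=1$, associate with each active test its positions in~$R$ and the sets~$Z_i$ of its instructions.
Different tests get disjoint sets of positions.
If~$v$ vanishes on these~$Z_i$, it pays at least $q^2-q-1$ for the test by Proposition~\ref{P-sim}(b).
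If it does not, it pays at least $K=q^2-q$.
The bound on the cost therefore leaves no room for a nonzero entry anywhere in~$Z$.
By Proposition~\ref{P-sim}(a), the word~$v$ now comes from a run of~$\Pi$, and this run passes all active tests.
The data cells are never refreshed, so they represent a satisfying assignment.
This proves the claim.

(a) Take the least~$\delta$ with $d_\delta\ge D$.
Then $\delta=(1+o(1))rp/b$, and~$N$ is polynomial in~$p$.
Only the reliabilities depend on~$\Phi$, and each of them is either constant or the indicator of a clause.
By the claim and~\eqref{e-r}, we obtain circuits of size $2^{(1-\varepsilon/2+o(1))p}$ for $\kappa$-SAT.
Since~$\varepsilon$ does not depend on~$\kappa$, this contradicts non-uniform SETH.

(b) Fix~$t$ such that the exceptional proportion in Theorem~\ref{T-typical} is at most~$\eta/2$, and put $\delta=D+(k+2)t$.
Sample a uniform code of degree~$\delta$ with generic Forney indices, as in the proof of that theorem.
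With probability at least $\eta/2$ it is $d$-rich for some $d\ge D$ and is decoded by the algorithm.
If it is rich in this sense, construct the instance by the last part of Proposition~\ref{P-sim}, with $N\le2^{o(p)}$, and run the algorithm.
Accept if it returns a codeword of cost at most $A(q^2-q-1)$.
We never accept an unsatisfiable formula, and we accept a satisfiable one with probability bounded away from zero.
A constant number of repetitions decides $\kappa$-SAT in time $2^{(1-\varepsilon/2+o(1))p}$, contradicting SETH.
\end{proof}

\section{Hard Decisions and Exceptional Codes}\label{S-Other}

Reliabilities can be imitated by repeating coordinates.
This yields a lower bound for the Hamming metric itself.

\begin{cor}\label{C-hard}
Assume SETH, and let $n=2q^2(q-1)$.
For no $\varepsilon,c>0$ is there an algorithm that finds a nearest codeword of~$\cC_N$ in the Hamming metric, for all codes~$\cC$ of rate $1/n$ over~$\F_q$, in time $O(q^{(1-\varepsilon)\delta}N^c)$.
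In particular this holds for binary codes of rate $1/8$.
\end{cor}
\begin{proof}
Let $K=q^2-q$.
Given a code of rate $1/2$, repeat each of its two coordinates $qK$ times.
This does not change the degree.
Replace a received symbol of reliability $r\in\{0,1,K\}$ by $K+(q-1)r$ copies of that symbol and $K-r$ copies of every other symbol.
The Hamming distance to a codeword is then~$q$ times its original cost, plus a constant.
So the algorithm would solve the problem in Theorem~\ref{T-SETH}(b) for $(n,k)=(2,1)$ and $\eta=1$.
\end{proof}

Some hypothesis on the code is needed in Theorem~\ref{T-SETH}, as the following examples show.

\begin{exa}\label{E-easy}
(a) If $G(z)$ has degree~$\delta$, then $G(z^s)$ has degree~$s\delta$.
But its code consists of~$s$ interleaved copies of $\im G$, which can be decoded separately.

(b) Let $q=2$, let $a>b\geq1$ be coprime, and let $G=(1+z^a,\,1+z^b)/(1+z)$.
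This code has degree $a-1$, and no isometric code has smaller degree.
It is defined by $v^{(1)}(1+z^b)=v^{(2)}(1+z^a)$, so each position occurs in exactly two parity checks.
Hence~$\cC_N$ is the cycle space of a graph.
Decoding amounts to finding an edge set of minimum weight with prescribed degree parities, which takes time polynomial in~$N$ and~$a$ by~\cite{EJ73}.
\end{exa}

Two questions remain open.
The block~\eqref{e-block} is only a convenient sufficient condition, and it would be desirable to list all isometry classes that admit an exponentially faster decoder.
Moreover, the codes in Corollary~\ref{C-hard} have repeated coordinates and are not typical.
We do not know whether~$q^\delta$ is also the right order for typical codes when the decoder receives hard decisions only.

\begin{thebibliography}{99}
\bibitem{Ba06} L.~Babai. On the diameter of Eulerian orientations of graphs. In {\em Proc.\ SODA}, 2006.
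\bibitem{BT17} A.~Backurs and C.~Tzamos. Improving Viterbi is hard: better runtimes imply faster clique algorithms. In {\em Proc.\ ICML}, 2017. arXiv:1607.04229.
\bibitem{BB07} A.~T. Benjamin and C.~D. Bennett. The probability of relatively prime polynomials. {\em Math.\ Mag.}, 80:196--202, 2007.
\bibitem{BMT78} E.~R. Berlekamp, R.~J. McEliece, and H.~C.~A. van Tilborg. On the inherent intractability of certain coding problems. {\em IEEE Trans.\ Inform.\ Theory}, 24:384--386, 1978.
\bibitem{BH89} F.~Beukers and G.~Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$. {\em Invent.\ Math.}, 95:325--354, 1989.
\bibitem{BN90} J.~Bruck and M.~Naor. The hardness of decoding linear codes with preprocessing. {\em IEEE Trans.\ Inform.\ Theory}, 36:381--385, 1990.
\bibitem{DS93} P.~Diaconis and L.~Saloff-Coste. Comparison techniques for random walk on finite groups. {\em Ann.\ Probab.}, 21:2131--2156, 1993.
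\bibitem{Eb23} S.~Eberhard. Diameter of classical groups generated by transvections. arXiv:2308.07086.
\bibitem{EJ73} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. {\em Math.\ Programming}, 5:88--124, 1973.
\bibitem{Fo75} G.~D. Forney, Jr. Minimal bases of rational vector spaces, with applications to multivariable linear systems. {\em SIAM J.\ Control}, 13:493--520, 1975.
\bibitem{GL09} H.~Gluesing-Luerssen. On isometries for convolutional codes. arXiv:0902.2235, 2009.
\bibitem{GV05} V.~Guruswami and A.~Vardy. Maximum-likelihood decoding of Reed--Solomon codes is NP-hard. arXiv:cs/0405005.
\bibitem{Ha21} Z.~Halasi. Diameter of Cayley graphs of $SL(n,p)$ with generating sets containing a transvection. {\em J.\ Algebra}, 569, 2021.
\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. {\em J.\ Comput.\ System Sci.}, 62:367--375, 2001.
\bibitem{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. {\em J.\ ACM}, 29:874--897, 1982.
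\bibitem{Ju16} S.~Jukna. Tropical complexity, Sidon sets, and dynamic programming. {\em SIAM J.\ Discrete Math.}, 30:2064--2085, 2016.
\bibitem{Ka08} N.~Kashyap. Matroid pathwidth and code trellis complexity. arXiv:0705.1384.
\bibitem{LMS11} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. In {\em Proc.\ SODA}, 2011.
\bibitem{McE96} R.~J. McEliece. On the BCJR trellis for linear block codes. {\em IEEE Trans.\ Inform.\ Theory}, 42:1072--1092, 1996.
\bibitem{ML96} R.~J. McEliece and W.~Lin. The trellis complexity of convolutional codes. {\em IEEE Trans.\ Inform.\ Theory}, 42:1855--1864, 1996.
\bibitem{Sch76} C.~P. Schnorr. A lower bound on the number of additions in monotone computations. {\em Theoret.\ Comput.\ Sci.}, 2:305--315, 1976.
\bibitem{SV19} N.~Stephens-Davidowitz and V.~Vaikuntanathan. SETH-hardness of coding problems. In {\em Proc.\ FOCS}, 2019. ECCC TR19-159.
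\bibitem{Vi67} A.~J. Viterbi. Error bounds for convolutional codes and an asymptotically optimum decoding algorithm. {\em IEEE Trans.\ Inform.\ Theory}, 13:260--269, 1967.
\end{thebibliography}
\end{document}
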